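# Sharp bounds for the syzygies of powers of a base-point-free line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be an ample and base-point-free line bundle on a projective variety in characteristic $0$, and let $r\ge1$ satisfy $H^i(B^{r-i})=0$ for all $i>0$. We prove that $B^n$ satisfies property $N_p$ if $n\ge r+\lfloor p/2\rfloor$. This halves the coefficient of $p$ in a theorem of Gallego and Purnaprajna. The bound is optimal for every $p$, every $r\ge2$ and every dimension. On a Calabi–Yau threefold we obtain $N_p$ for $2n\ge p+7$, and we lower the constant to $6$, $5$ or $4$ according to the morphism defined by $|B|$. Each constant is best possible. One of our examples disproves a conjecture of Gallego and Purnaprajna on the projective normality of $B^2$.

## Introduction

Green [G1] proved that a line bundle of degree at least $2\gamma+1+p$ on a curve of genus $\gamma$ satisfies property $N_p$. In higher dimension, a corresponding question is which powers of an ample and base-point-free line bundle $B$ have this property. Say that $B$ has *regularity at most $r$* if $H^i(B^{r-i})=0$ for all $i>0$. Gallego and Purnaprajna [GP, Part 1, Theorem 1.3] showed that $B^n$ then satisfies $N_p$ for $p\ge1$ and $n\ge\max(r+p-1,r+1,p+1)$. On a Calabi–Yau threefold with $h^0(B)\ge5$ they obtained the bound $n\ge p+2$, for $p\ge 1$ [GP, Part 2, Theorem 3].

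Hering, Schenck and Smith [HSS] gave a multigraded version of the first result. Park [P] and Bruns, Conca and Römer [BCR] studied the very ample case, and Niu [N] treated Calabi–Yau varieties of any dimension. Bangere and Lacini [BL], extending work of Ein and Lazarsfeld [EL1], proved that $K_X\otimes B^n$ satisfies $N_p$ on a smooth variety if $n\ge\dim X+1+p$. Without base-point-freeness, the corresponding conjecture of Mukai is false [CP].

Finer results exist for special classes such as K3 surfaces [AKL]. In the general bounds just mentioned, however, each further step of the resolution costs one more copy of $B$. We show that one copy of $B$ gives two steps.

**Theorem 1** (cf. Theorem 2.1 and Example 2.5). *Let $B$ be an ample and base-point-free line bundle of regularity at most $r$ on a projective variety $X$, where $r\ge1$. Then $B^n$ satisfies $N_p$ if*
$$n\ge r+\lfloor p/2\rfloor .$$
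*For every $r\ge2$ there are smooth examples of every dimension in which this condition is also necessary, for all $p\ge0$.*

No restriction is placed on the singularities of $X$. Theorem 2.1 gives better bounds when the section ring of $B$ is generated in low degrees, and these lead to the next result.

**Theorem 2** (cf. Theorem 3.1). *Let $B$ be an ample and base-point-free line bundle on a smooth Calabi–Yau threefold $X$, and let $\varphi$ be the morphism defined by $|B|$. Then $B^n$ satisfies $N_p$ in each of the following cases:*

1. *$2n\ge p+7$;*
2. *$2n\ge p+6$, and $\varphi$ is not a double cover of $\mathbf P^3$;*
3. *$2n\ge p+5$, and $h^0(B)\ge5$;*
4. *$2n\ge p+4$, and $\varphi(X)$ is not a variety of minimal degree.*

*None of the four constants can be lowered. The bounds in (1) and (3) are optimal for every $p$.*

The first instances of (2), (3) and (4), namely $(n,p)=(3,0)$, $(3,1)$ and $(2,0)$, are in [GP, Part 2, Theorems 1, 3 and 2]. The threefold showing that (3) is optimal is also a counterexample to [GP, Part 2, Conjecture 1.9].

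Section 4 gives consequences for surfaces. For instance, on a surface of general type with base-point-free bicanonical system, $K_X^k$ satisfies $N_p$ for all even $k\ge p+5$. All our results concern powers of $B$. We do not treat $K_X\otimes B^n$ for arbitrary $K_X$.

The proof starts from Green's description of Koszul cohomology by diagonals in a product [G2]. That description involves the diagonals indexed by the edges of a star, whose center has degree $p+1$. We replace the star by a complete bipartite graph, in which every degree is about $p/2$. The vanishing theorem this requires is proved in Section 1 for homogeneous thickenings of projective space. Section 2 passes from these thickenings to arbitrary varieties.

The induction by deleting edges is inspired by the work of Derksen and Sidman on subspace arrangements [DS]. Finite maps to projective space and Beilinson's resolution of the diagonal are also used in [BL].

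**Convention.** We work over an algebraically closed field $\mathbf k$ of characteristic $0$. Varieties are integral and of positive dimension, and $B^n$ means $B^{\otimes n}$. We use freely that on projective space the tensor product of an $a$-regular vector bundle and a $b$-regular coherent sheaf is $(a+b)$-regular [L, Proposition 1.8.9].

**Definition.** For a line bundle $L$ with $V=H^0(L)$, let $K_{i,q}(X,L)$ be the homology of
$$\textstyle\bigwedge^{i+1}V\otimes H^0(L^{q-1})\to\bigwedge^{i}V\otimes H^0(L^{q})\to\bigwedge^{i-1}V\otimes H^0(L^{q+1}).$$
An ample line bundle $L$ satisfies *property $N_p$* if $K_{i,q}(X,L)=0$ for $i\le p$ and $q\ge2$. Thus $N_0$ means that $L$ is very ample and normally generated, and $N_1$ adds that the ideal of $X$ is generated by quadrics.

## 1. A vanishing theorem for unions of diagonals

Fix $\mathbf P=\mathbf P^d$, $d\ge1$, with homogeneous coordinate ring $S$. Fix also an integer $g\ge1$ and a finite-dimensional commutative graded algebra $Q=Q_0\oplus\dots\oplus Q_g$ with $Q_0=\mathbf k$. Put
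$$\mathcal Q=\bigoplus_l Q_l\otimes\mathcal O_{\mathbf P}(-l),\qquad Z=\mathbf{Spec}\,\mathcal Q=\operatorname{Proj}(Q\otimes S).$$
We will sometimes assume that
$$Q_g=\sum_{0<l<g}Q_lQ_{g-l}.\tag{$*$}$$

Let $I$ be a finite set. We index twists on $\mathbf P^I$ by $\mathbf Z^I$, with standard basis $\epsilon_i$. Let $\mathcal Q_I=\boxtimes_{i\in I}\mathcal Q$ be the structure sheaf of $Z^I$, regarded as a vector bundle on $\mathbf P^I$.

For $e=\{i,j\}$, let $\Delta_e\subset\mathbf P^I$ be the corresponding diagonal and $\mathcal I_e$ its ideal. Let $\mathcal J_e\subset\mathcal Q_I$ be the ideal of the diagonal $z_i=z_j$ of $Z^I$. Then $\mathcal I_e\mathcal Q_I\subset\mathcal J_e$. For a simple graph $\Gamma$ with vertex set $I$, set
$$\mathcal J_\Gamma=\bigcap_{e\text{ edge of }\Gamma}\mathcal J_e\subset\mathcal Q_I .$$

**Theorem 1.1.** *Let $D\subset I$. Assume that no edge of $\Gamma$ has both ends in $D$, or else that $(*)$ holds. Define $u=u(\Gamma)\in\mathbf Z^I$ by*
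$$u_i=\begin{cases}g+\deg_\Gamma(i)&\text{if } i\notin D,\\ g+\max(\deg_\Gamma(i)-1,0)&\text{if } i\in D.\end{cases}$$
*Then $H^q(\mathbf P^I,\mathcal J_\Gamma(t))=0$ for $q>0$, provided $t_i\ge u_i-1$ for all $i$.*

We will prove a stronger property, which is better suited to induction. Let $SL_{d+1}$ act diagonally on $\mathbf P^I$ and trivially on $Q$. In this section all sheaves and maps are equivariant, and complexes lie in the bounded derived category of equivariant coherent sheaves.

A homogeneous bundle on $\mathbf P$ is *semisimple* if it is a direct sum of irreducible ones. Equivalently, the unipotent radical of the stabilizer of a point acts trivially on the fiber. Line bundles, $T_{\mathbf P}$ and $\Omega^l_{\mathbf P}$ are semisimple, as are tensor products and summands of semisimple bundles.

**Definition 1.2.** A complex on $\mathbf P^I$ is *elementary* if it has the form $(\boxtimes_iE_i)[m]$, where $E_i$ is semisimple and $a_i$-regular, $a_i\ge0$, and $\sum a_i\le m$. A complex is *positive* if it is obtained from elementary ones by finitely many extensions. Here $K$ is an extension of $K''$ by $K'$ if there is a distinguished triangle $K'\to K\to K''\to K'[1]$.

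We need two lemmas.

**Lemma 1.3.**

1. *Positivity is preserved by the shift $[1]$, by pullback under projections, and by derived tensor products.*
2. *The complexes $\mathcal O(\epsilon_i)$ and $\mathcal O(-\epsilon_i)[1]$ are positive. For $e=\{i,j\}$, so are $\mathcal O_{\Delta_e}(\epsilon_i)$ and $\mathcal I_e(\epsilon_i+\epsilon_j)$.*
3. *A positive complex $K$ has no cohomology sheaves in positive degrees. Moreover $H^q(K(t))=0$ if $q>0$ and all $t_i\ge-1$.*

*Proof.* The operations in (1) preserve triangles and elementary complexes.

The first assertion of (2) is clear. Beilinson's resolution of $\mathcal O_{\Delta_e}$ has the term $\Omega^l(l)\boxtimes\mathcal O(-l)$, on the factors $i,j$, in degree $-l$. So $\mathcal O_{\Delta_e}(\epsilon_i)$ and $\mathcal I_e(\epsilon_i+\epsilon_j)$ are iterated extensions of, respectively,
$$\big(\Omega^l(l+1)\boxtimes\mathcal O(-l)\big)[l]\quad(l\ge0),\qquad \big(\Omega^l(l+1)\boxtimes\mathcal O(1-l)\big)[l-1]\quad(l\ge1).$$
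These are elementary because $\Omega^l(l+1)$ is $0$-regular.

It is enough to check (3) for elementary complexes. There $H^q(E_i(t_i))=0$ for $q>a_i$, and the Künneth formula applies. $\square$

**Lemma 1.4.** *Let $s=|I|\ge2$, and let $\Delta\subset\mathbf P^I$ be the small diagonal. Let $K\to\mathcal F$ be a morphism from a positive complex to a torsion-free sheaf. If it is an isomorphism outside $\Delta$, then $\mathcal F$ is positive.*

*Proof.* Let $\delta:\mathbf P\to\mathbf P^I$ be the diagonal embedding, of codimension $c=d(s-1)$. Its normal bundle $N=T_{\mathbf P}^{\oplus(s-1)}$ is semisimple and $0$-regular, and $\det N=\mathcal O(c+s-1)$.

Say that an irreducible homogeneous bundle $E$ *occurs* in a quasi-coherent sheaf if $\delta_*E$ is a subquotient of it. The equivariant sheaf $\delta_*E$ is simple. So if $E$ occurs in a term of an exact sequence, it occurs in an adjacent term. We claim the following about local cohomology sheaves.

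(1.4.1) *If $K$ is positive and $E$ occurs in $\mathcal H^q_\Delta(K)$, then $E$ is $(1-s-q)$-regular.*

By the long exact sequence we may assume that $K=(\boxtimes E_i)[m]$ is elementary. Then $\mathcal H^q_\Delta(K)$ vanishes unless $q=c-m$. In that degree, the formula $\mathcal H^c_\Delta=\varinjlim\mathcal Ext^c(\mathcal O/\mathcal I_\Delta^j,-)$ gives an exhaustive increasing filtration with quotients
$$\delta_*\Big(\bigotimes_iE_i\otimes\operatorname{Sym}^jN\otimes\det N\Big),\qquad j\ge0 .$$
These bundles are semisimple and $(m-c-s+1)$-regular. The bundle $E$ is a summand of one of them, which proves (1.4.1).

Now let $C$ be the cone of $K\to\mathcal F$. Its cohomology sheaves are supported on $\Delta$ and vanish in positive degrees. Since $\mathcal F$ is torsion-free, $\mathcal H^q_\Delta(\mathcal F)=0$ for $q\le0$. Therefore
$$\mathcal H^q(C)=\mathcal H^q_\Delta(C)\hookrightarrow\mathcal H^{q+1}_\Delta(K)\qquad(q\le0).$$

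Filtering by powers of $\mathcal I_\Delta$ and refining, we obtain a finite filtration of $\mathcal H^q(C)$ with quotients $\delta_*E$, $E$ irreducible. By (1.4.1) each such $E$ is $(-s-q)$-regular. In particular $E(1-s)$ is $(-q)$-regular. Fix $i\in I$. The diagonals $\Delta_{\{i,j\}}$, $j\ne i$, meet transversally along $\Delta$, so
$$\delta_*E[-q]\cong \operatorname{pr}_i^*E(1-s)[-q]\otimes^{\mathbf L}\bigotimes^{\mathbf L}_{j\ne i}\mathcal O_{\Delta_{\{i,j\}}}(\epsilon_i).$$
This is positive by Lemma 1.3. Hence $C$ is positive, and so is $\mathcal F$, which is an extension of $C$ by $K$. $\square$

(1.5) *Proof of Theorem 1.1.* By Lemma 1.3(3), it suffices to show that $\mathcal J_\Gamma(u)$ is positive. We use induction on the total number of vertices and edges.

For one vertex, $\mathcal J_\Gamma(u)=\mathcal Q(g)$ is positive. For a disconnected graph, $\mathcal J_\Gamma(u)$ is the box product of the sheaves attached to the components. So assume that $\Gamma$ is connected and has an edge.

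*Case 1: $\Gamma$ is a single edge $e$ with both ends in $D$.* Here $u=(g,g)$ and $(*)$ holds. Thus $Q$ has a basis consisting of products $b_\alpha c_\alpha$ of homogeneous elements of degree less than $g$, where we allow the factor $1$. The tensors $b_\alpha\otimes c_\alpha$ span a direct summand
$$\mathcal V=\bigoplus_\alpha\mathcal O(-\deg b_\alpha,-\deg c_\alpha)\subset\mathcal Q_I,$$
and multiplication identifies $\mathcal V|_{\Delta_e}$ with $\mathcal Q$. This gives an exact sequence
$$0\to\mathcal I_e\otimes\mathcal V\to\mathcal J_e\to\mathcal Q_I/\mathcal V\to0 .$$
Both outer terms become positive after twisting by $(g,g)$.

*Case 2: we are not in Case 1, and some $i\in D$ has degree $1$.* Let $e=\{i,j\}$ be its edge, and let $\Gamma'$ be obtained by removing $i$ and $e$. Either $j\notin D$ or $\deg_\Gamma(j)\ge2$, so $u_j(\Gamma)=u_j(\Gamma')+1$. Also $u_i(\Gamma)=g\ge1$.

Identify $\Delta_e$ with $\mathbf P^{I\setminus\{i\}}$. Since $\mathcal J_{\Gamma'}$ is an ideal, multiplying the factors $i$ and $j$ defines a map from $\mathcal Q\boxtimes\mathcal J_{\Gamma'}$ to the sheaf $\mathcal J_{\Gamma'}$ on $\Delta_e$. Its kernel is $\mathcal J_\Gamma$. The map is already surjective on $\mathcal O\boxtimes\mathcal J_{\Gamma'}$, so we get
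$$0\to\mathcal I_e\otimes(\mathcal O\boxtimes\mathcal J_{\Gamma'})\to\mathcal J_\Gamma\to(\mathcal Q/\mathcal O)\boxtimes\mathcal J_{\Gamma'}\to0 .$$
The tensor product on the left equals the derived one, because $\mathcal O_{\Delta_e}$ and $\mathcal I_e$ are flat over $\mathbf P^{I\setminus\{i\}}$. By induction and Lemma 1.3, both outer terms become positive after twisting by $u(\Gamma)$.

*Case 3: every vertex in $D$ has degree at least $2$.* Let $\Theta$ be the set of edges of a spanning tree. For $e\in\Theta$, let $P_e\to\mathcal I_e$ be Beilinson's resolution. For $\Sigma\subset\Theta$, put $P_\Sigma=\bigotimes_{e\in\Sigma}P_e$, and let $\Gamma-\Sigma$ be $\Gamma$ with the edges in $\Sigma$ deleted. Consider
$$C=\bigoplus_{\Sigma\subset\Theta}P_\Sigma\otimes\mathcal J_{\Gamma-\Sigma}\,[\,|\Sigma|\,]\ \subset\ \Big(\bigotimes_{e\in\Theta}\operatorname{Cone}(P_e\to\mathcal O)\Big)\otimes\mathcal Q_I .$$
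This is a subcomplex, because $\mathcal I_e\mathcal J_{\Gamma-\Sigma}\subset\mathcal J_{\Gamma-(\Sigma\setminus\{e\})}$ for $e\in\Sigma$.

A point outside $\Delta$ lies outside $\Delta_e$ for some $e\in\Theta$. Near that point $\mathcal J_e=\mathcal Q_I$, so $C$ has the locally contractible complex $\operatorname{Cone}(P_e\to\mathcal O)$ as a tensor factor. Hence $C$ is exact outside $\Delta$. The term $\Sigma=\emptyset$ is the subcomplex $\mathcal J_\Gamma$. We therefore have a morphism
$$K=(C/\mathcal J_\Gamma)[-1]\longrightarrow\mathcal J_\Gamma$$
which is an isomorphism outside $\Delta$. By Lemma 1.4 it remains to show that $K(u)$ is positive.

The complex $K$ is an iterated extension of the complexes $P_\Sigma\otimes\mathcal J_{\Gamma-\Sigma}[\,|\Sigma|-1]$ with $\Sigma\ne\emptyset$. Let $D_\Sigma$ be the set of vertices of $D$ that are isolated in $\Gamma-\Sigma$. Then
$$u(\Gamma)=u(\Gamma-\Sigma)+\sum_{\{i,j\}\in\Sigma}(\epsilon_i+\epsilon_j)-\sum_{i\in D_\Sigma}\epsilon_i .$$
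By induction and Lemma 1.3, the complex $P_\Sigma\otimes\mathcal J_{\Gamma-\Sigma}(u(\Gamma))[\,|D_\Sigma|\,]$ is positive.

Every vertex of $D_\Sigma$ has degree at least $2$ in the forest $\Sigma$. A tree with at least one edge has two leaves, so it has more edges than vertices of degree at least $2$. Hence $|\Sigma|-1\ge|D_\Sigma|$, and $K(u)$ is positive. $\square$

## 2. A general bound for higher syzygies

The main result of the article is the following.

**Theorem 2.1.** *Let $B$ be an ample and base-point-free line bundle of regularity at most $r$ on a projective variety $X$. Put $R_j=H^0(B^j)$, and let $p\ge0$.*

1. *Let $g\ge1$, and assume that $R_1R_j=R_{j+1}$ for all $j\ge g$. Then $B^n$ satisfies $N_p$ if*
$$2n\ge p+\max(r,\,2g-1).$$
2. *Assume that $r\ge2$, that $H^i(B^j)=0$ for $0<i<\dim X$ and all $j\in\mathbf Z$, and that $R_r=\sum_{0<l<r}R_lR_{r-l}$. Then $B^n$ satisfies $N_p$ if $2n\ge p+2r-2$.*

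If $r\ge1$, Mumford's theorem [L, Theorem 1.8.5] allows us to take $g=r$ in (1). The condition becomes $2n\ge p+2r-1$, which is the bound of Theorem 1. The case $g=p=1$ of (1) follows from work of Eisenbud, Reeves and Totaro [ERT].

We first treat the algebras of Section 1.

**Lemma 2.2.** *Let $T=Q\otimes S$ and $V=T_n$. The Koszul complex*
$$\textstyle\bigwedge^{p+1}V\otimes T_n\to\bigwedge^pV\otimes T_{2n}\to\bigwedge^{p-1}V\otimes T_{3n}$$
*is exact if $2n\ge p+2g-1$. If $(*)$ holds, it is exact for $2n\ge p+2g-2$.*

*Proof.* Put $s=p+2$, $I=\{1,\dots,s\}$ and $I_0=\{1,\dots,\lfloor s/2\rfloor\}$. Let $\Gamma$ be the complete bipartite graph with parts $I_0$ and $I\setminus I_0$.

For the first assertion take $D=I_0$. Then $u_i\le g+\lfloor s/2\rfloor\le n+1$ for all $i$. For the second take $D=I$. Then $u_i\le g+\lceil s/2\rceil-1\le n+1$. In both cases Theorem 1.1 gives
$$H^1(\mathcal J_\Gamma(n,\dots,n))=0.\tag{2.2.1}$$

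Let $L=\mathcal O_Z(n)$, so that $H^0(L^q)=T_{qn}$. We regard an element of $\bigwedge^aV\otimes T_{qn}$ as a section $F(z;z_1,\dots,z_a)$ of $L^q\boxtimes L^{\boxtimes a}$ which is alternating in $z_1,\dots,z_a$. Up to a nonzero constant, the Koszul differential is restriction to $z_1=z$. All restrictions are scheme-theoretic.

Let $F\in\bigwedge^pV\otimes T_{2n}$ be a cycle. For $i\ne j$, define a section of $L^{\boxtimes s}$ on the diagonal $z_i=z_j$ by
$$F_{ij}=\operatorname{sgn}(\sigma)\,F(z_i;z_{\sigma(3)},\dots,z_{\sigma(s)}),$$
where $\sigma$ is any permutation with $\sigma(1)=i$ and $\sigma(2)=j$. We claim that there is a global section $\Phi$ of $L^{\boxtimes s}$ which restricts to $F_{ij}$ whenever $i\in I_0$ and $j\notin I_0$.

Let $U\subset Z$ be the open set where some linear form of $S$ is nonzero, and trivialize $L$ on $U$. The sets $U^s$ cover $Z^s$. On $U^s$ put
$$G(z;y_0,\dots,y_p)=\sum_{a=0}^p(-1)^aF(z;y_0,\dots,\widehat{y_a},\dots,y_p).$$
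This is alternating in the $y_a$. Since $F$ is a cycle, $G$ restricts to $F$ on $y_0=z$.

Let $G_i=\operatorname{sgn}(\sigma)G(z_i;z_{\sigma(2)},\dots,z_{\sigma(s)})$, where $\sigma(1)=i$. On $z_i=z_j$ the section $G_i$ restricts to $F_{ij}$, while $G_l$ restricts to $0$ for $l\ne i,j$. Thus $\sum_{l\in I_0}G_l$ has the required restrictions on $U^s$. These local solutions agree modulo $\mathcal J_\Gamma$, so they define a global section of $(\mathcal Q_I/\mathcal J_\Gamma)(n,\dots,n)$. By (2.2.1) it lifts to the desired $\Phi$.

Finally, set
$$\Psi(z_1;z_2,\dots,z_s)=\sum_{\tau:\ \tau^{-1}(1)\in I_0}\operatorname{sgn}(\tau)\,\Phi(z_{\tau(1)},\dots,z_{\tau(s)}).$$
This is alternating in $z_2,\dots,z_s$, so it belongs to $\bigwedge^{p+1}V\otimes T_n$. Restrict it to $z_1=z_2$. The terms with $\tau^{-1}(2)\in I_0$ cancel in pairs under $\tau\mapsto(1\,2)\tau$. Every other term equals $F(z_1;z_3,\dots,z_s)$, as one sees by taking $\sigma=\tau^{-1}$ in the definition of $F_{ij}$. Hence
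$$\Psi|_{z_1=z_2}=|I_0|\,(s-|I_0|)\,p!\;F,$$
and $F$ is a boundary. $\square$

(2.3) *Proof of Theorem 2.1.* The hypotheses persist when $p$ decreases. So it is enough to prove that $K_{p,q}(X,B^n)=0$ for $q\ge2$.

Let $\varphi:X\to\mathbf P=\operatorname{Proj}S$ be the finite morphism defined by $|B|$ in case (1), and by $\dim X+1$ sections without common zeros in case (2). The sheaf $\mathcal R=\varphi_*\mathcal O_X$ is $r$-regular.

Let $W=S_n$, and let $M$ be the kernel of $W\otimes\mathcal O_{\mathbf P}\to\mathcal O_{\mathbf P}(n)$. The defining sequence shows that $M$ is $1$-regular. So for every $b$-regular sheaf $\mathcal G$,
$$H^1\big(\textstyle\bigwedge^aM\otimes\mathcal G(m)\big)=0\qquad\text{if }m\ge a+b-1.\tag{2.3.1}$$
Recall the exact sequences
$$\textstyle0\to\bigwedge^{a}M\to\bigwedge^{a}W\otimes\mathcal O\to(\bigwedge^{a-1}M)(n)\to0 .$$
They identify the Koszul cycles in $\bigwedge^aW\otimes H^0(\mathcal G(m))$ with $H^0(\bigwedge^aM\otimes\mathcal G(m))$. They also show that these cycles are boundaries if $H^1(\bigwedge^{a+1}M\otimes\mathcal G(m-n))=0$.

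*Step 1: a filtration.* Let $V=W\oplus V'\to R_n$ be any surjection extending the natural map on $W$. The Koszul complex $\bigwedge^\bullet V\otimes R_{\bullet n}$ has the Koszul complex of $B^n$ as a direct summand, so we may work with $V$.

Give $\bigwedge^aW\otimes\bigwedge^kV'\otimes R_{qn}$ *level* $k$. The differential is $\partial=\partial'+\partial''$. Here $\partial'$ is the part coming from $W$ and preserves the level, while $\partial''$ lowers it by one. The component $z_k$ of highest level of a cycle satisfies $\partial'z_k=0$. By induction on $k$, it suffices to find a boundary equal to $z_k$ plus terms of lower level.

*Step 2: $q\ge3$.* In both cases $2n\ge p+r$. By (2.3.1),
$$H^1\big(\textstyle\bigwedge^{p-k+1}M\otimes\mathcal R((q-1)n)\big)=0 .$$
Thus $z_k=\partial'w$ for some $w$ of level $k$, and $\partial w$ is the boundary we need.

*Step 3: $q=2$ in case (1).* Put $\rho=\max(r,2g-1)$, and note that $\rho\ge g$ and $n\ge g$. Let $Y=R_g$ and $E=Y\otimes S(-g)$. The natural map $E_j\to R_j$ is surjective for $j\ge g$. So there is an exact sequence
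$$0\to\mathcal N\to Y\otimes\mathcal O(-g)\to\mathcal R\to0$$
with $H^1(\mathcal N(\rho))=0$. The last two sheaves are $\rho$-regular, and hence $\mathcal N$ is $(\rho+1)$-regular.

Let $Q=\mathbf k\oplus Y$, with $Y$ in degree $g$ and $Y^2=0$. Then $T=Q\otimes S=S\oplus E$, with $E^2=0$. The natural map $\psi:T\to R=\bigoplus R_j$ satisfies $\psi(ab)=\psi(a)\psi(b)$ whenever $a$ or $b$ lies in $S$. In Step 1 we take $V=T_n$ and $V'=E_n$.

Since $2n\ge p+\rho$, (2.3.1) gives $H^1(\bigwedge^{p-k}M\otimes\mathcal N(2n))=0$. Therefore $z_k$ lifts to a $\partial'$-cycle
$$\textstyle\tilde z\in\bigwedge^{p-k}W\otimes\bigwedge^kE_n\otimes E_{2n}.$$
As $E^2=0$, this is a cycle in the Koszul complex of $T$. By Lemma 2.2 it is a boundary there. That complex is graded by the degree in $Y$, and $\tilde z$ has degree $k+1$. So $\tilde z=\partial w_1+\partial'w_2$, with
$$\textstyle w_1\in\bigwedge^{p-k}W\otimes\bigwedge^{k+1}E_n\otimes S_n,\qquad w_2\in\bigwedge^{p-k+1}W\otimes\bigwedge^{k}E_n\otimes E_n .$$

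Every product in $\partial w_1+\partial'w_2$ has a factor in $S$. Applying $\psi$ to the last tensor factor, we get
$$\partial(\psi w_1+\psi w_2)=z_k+\partial''\psi w_2 .$$
The last term has level $k-1$, and is zero if $k=0$. This proves (1).

*Step 4: $q=2$ in case (2).* Now $R$ is Cohen–Macaulay, hence free over $S$. Put $Q=R/S_+R$. Then $\mathcal R\cong\bigoplus Q_l\otimes\mathcal O(-l)$, so $Q_l=0$ for $l>r$. By hypothesis $Q$ satisfies $(*)$ with $g=r$.

Choose a homogeneous $S$-basis of $R$, with structure constants $c_{\alpha\beta}^\gamma(x)\in S$. Replacing these by $c_{\alpha\beta}^\gamma(\lambda x)$, $\lambda\in\mathbf k$, gives a family of graded algebra structures on a fixed vector space. It is isomorphic to $R$ for $\lambda\ne0$ and to $Q\otimes S$ for $\lambda=0$. By Lemma 2.2, the complex computing $K_{p,2}$ is exact for $\lambda=0$. By semicontinuity it is exact for general $\lambda$, and hence for $R$. $\square$

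We now turn to the sharpness of these bounds.

**Proposition 2.4.** *Let $B$ be ample and base-point-free on $X$. Suppose that $X$ contains a smooth irreducible curve $C$ of genus $\gamma\ge1$ with $B\cdot C=2$. If $2n\le p+2\gamma$, then $B^n$ does not satisfy $N_p$.*

*Proof.* The morphism $\varphi$ defined by $|B|$ maps $C$ two-to-one onto a line. So
$$H^0(C,B^n)=H^0(\mathcal O_{\mathbf P^1}(n))\oplus H^0(\mathcal O_{\mathbf P^1}(n-\gamma-1)).$$
If $n\le\gamma$, the second summand is zero and $B^n$ is not very ample. We may therefore assume that $n>\gamma$, that $p=2n-2\gamma$, and that $B^n$ embeds $X$.

Let $\Xi\subset C$ be the union of $n-\gamma+1$ general fibers of the double cover. It consists of $p+2$ points. By the decomposition above, they impose at most $(n-\gamma+1)+(n-\gamma)=p+1$ conditions on $|B^n|$. Their span $\Lambda$ thus has dimension at most $p$.

The set $\varphi(\Xi)$ has at most $n$ points, so it is cut out by forms of degree $n$. Hence $X\cap\Lambda$ is contained in the finite set $\varphi^{-1}(\varphi(\Xi))$. By [EGHP, Theorem 1.1], if $N_p$ holds, a finite intersection of $X$ with a linear space $\Lambda$ of dimension at most $p$ has length at most $\dim\Lambda+1$. Since $|\Xi|=p+2$, property $N_p$ fails. $\square$

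**Example 2.5.** Let $m\ge1$ and $r\ge2$. Let $\varphi:X\to\mathbf P^m$ be a double cover branched along a smooth hypersurface of degree $2r$, and let $B=\varphi^*\mathcal O(1)$. Since $\varphi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-r)$, the bundle $B$ has regularity at most $r$. The preimage of a general line has genus $r-1$. By Theorem 2.1 and Proposition 2.4, $B^n$ satisfies $N_p$ if and only if $2n\ge p+2r-1$. This completes the proof of Theorem 1.

## 3. Calabi–Yau varieties

By a Calabi–Yau $m$-fold we mean a smooth projective variety $X$ of dimension $m\ge2$ with $K_X=\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<m$.

**Theorem 3.1.** *Let $B$ be an ample and base-point-free line bundle on a Calabi–Yau $m$-fold $X$, and let $\varphi$ be the morphism defined by $|B|$. Then $B^n$ satisfies $N_p$ in each of the following cases:*

1. *$2n\ge p+2m+1$;*
2. *$2n\ge p+2m$, and $\varphi$ is not a double cover of $\mathbf P^m$;*
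3. *$2n\ge p+2m-1$, and $h^0(B)\ge m+2$;*
4. *$2n\ge p+\max(m+1,2m-3)$, and $\varphi(X)$ is not a variety of minimal degree.*

*Proof.* By Kodaira vanishing and Serre duality, $B$ has regularity at most $r=m+1$, and $H^i(B^j)=0$ for $0<i<m$ and all $j$. Theorem 1 gives (1).

The section ring $R$ is Cohen–Macaulay with canonical module $R$. Let $Q$ be its quotient by $m+1$ general elements of $R_1$. Then $Q$ is Artinian Gorenstein with socle in degree $m+1$, so the pairings
$$Q_l\times Q_{m+1-l}\to Q_{m+1}\cong\mathbf k$$
are perfect. The dimension of $Q$ is the top self-intersection of $B$, and $\dim Q_1=h^0(B)-m-1$.

If $Q_l=0$ for $0<l<m+1$, then $\varphi$ is a double cover of $\mathbf P^m$. Otherwise the pairings show that $R_{m+1}=\sum_{0<l<m+1}R_lR_{m+1-l}$, and Theorem 2.1(2) gives (2).

If $h^0(B)\ge m+2$, then $Q_1\ne0$, so $R_1R_m=R_{m+1}$. Theorem 2.1(1) with $g=m$ gives (3).

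In case (4), put $c=h^0(B)-m-1\ge1$. The minimal resolution of $R$ over $\operatorname{Sym}R_1$ is self-dual of length $c$. Hence $R_m/R_1R_{m-1}=K_{0,m}(X,B)$ is dual to $K_{c,1}(X,B)$. Green's $K_{p,1}$ theorem [G1, Theorem 3.c.1] says that the latter group vanishes unless $\varphi(X)$ has minimal degree. So we may take $g=m-1$ in Theorem 2.1(1). $\square$

For $m=3$ these are the bounds of Theorem 2. Three of the four sharpness assertions are quickly settled:

- Example 2.5 with $m=3$ and $r=4$ shows that (1) is optimal for every $p$.
- On a cyclic triple cover of $\mathbf P^3$ branched along a smooth sextic, $B^3$ fails $N_1$ [GP, Part 2, Example 2.5]. So the constant in (2) cannot be lowered.
- On a quintic in $\mathbf P^4$, the bundle $\mathcal O(2)$ fails $N_1$, because no nonzero quartic vanishes on the quintic. So the constant in (4) cannot be lowered.

We do not claim that (2) and (4) are optimal for large $p$. The next example deals with (3).

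**Example 3.2.** Let $x_0,x_1,y_0,y_1,z_0,z_1$ be coordinates on $\mathbf P(1,1,2,2,3,3)$. Let $X$ be defined by
$$z_0^2=f_0(x,y),\qquad z_1^2=f_1(x,y),$$
where $f_0$ and $f_1$ are general of weighted degree $6$. By Bertini's theorem the punctured affine cone over $X$ is smooth. The multiplicative group acts freely on it, since it meets neither $x=z=0$ nor $x=y=0$. Thus $X$ is smooth. The weights and the degrees both add up to $12$, so $X$ is a Calabi–Yau threefold. The bundle $B=\mathcal O_X(2)$ is ample and base-point-free, with $h^0(B)=5$.

Let $C\subset X$ be the curve $x_0=x_1=0$. The even part of its coordinate ring is generated by $y_0$, $y_1$ and $w=z_0z_1$, subject to
$$w^2=f_0(0,y)f_1(0,y).$$
The right side is a binary sextic with distinct roots. So $C$ is smooth of genus $2$, and $B\cdot C=2$. By Theorem 3.1(3) and Proposition 2.4,
$$B^n\text{ satisfies }N_p\quad\Longleftrightarrow\quad 2n\ge p+5 .$$
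This completes the proof of Theorem 2.

**Remark 3.3.** Conjecture 1.9 of [GP, Part 2] predicts that $B^2$ embeds a Calabi–Yau threefold as a projectively normal variety exactly when two members of $|B|$ meet in a smooth non-hyperelliptic curve.

In Example 3.2, two general members meet in a smooth curve $C'$ given by $y_i=q_i(x)$, and $K_{C'}=\mathcal O_{C'}(4)$. The functions $x_1/x_0$, $z_0/x_0^3$ and $z_1/x_0^3$ generate its function field, and they are ratios of canonical sections. So $C'$ is not hyperelliptic. But $B^2$ is not very ample on $C$. The conjecture is therefore false.

For powers of an ample line bundle, [GP, Part 2, Corollary 2.8] gives the bound $4p+8$. We can halve its coefficient of $p$ when the exponent is divisible by $4$.

**Corollary 3.4.** *Let $A$ be an ample line bundle on a smooth Calabi–Yau threefold. If $4$ divides $k$ and $k\ge2p+8$, then $A^k$ satisfies $N_p$.*

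*Proof.* The bundle $B=A^4$ is base-point-free [EL2]. It does not map the threefold onto a variety of minimal degree [GP, Part 2, proof of Corollary 1.10]. Apply Theorem 3.1(4) with $n=k/4$. $\square$

## 4. Algebraic surfaces

For surfaces of Kodaira dimension $0$, the bound in [GP, Part 1, Theorem 0.2] is $n\ge p+1$. For powers of a single line bundle we obtain the following. In the K3 case, more precise results are given in [AKL].

**Corollary 4.1.** *Let $B$ be an ample and base-point-free line bundle on a smooth projective surface $X$.*

1. *If $X$ is minimal of Kodaira dimension $0$, then $B^n$ satisfies $N_p$ for $2n\ge p+5$.*
2. *If $p_g(X)=0$ and $H^1(B)=0$, then $B^n$ satisfies $N_p$ for $2n\ge p+3$. This applies to Enriques and bielliptic surfaces.*

*Both bounds are optimal for every $p$.*

*Proof.* In (1), Kodaira vanishing shows that $B$ has regularity at most $3$. In (2) it has regularity at most $2$. Apply Theorem 1. The double planes of Example 2.5 with $r=3$ and $r=2$ show optimality. $\square$

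For pluricanonical models, [GP, Part 1, Corollary 5.11] gives $N_p$ for $K_X^k$ when $k\ge2p+4$. The first part of our last corollary reaches the bound predicted by Mukai for all even $k$.

**Corollary 4.2.** *Let $X$ be the canonical model of a surface of general type.*

1. *Suppose that the bicanonical system is base-point-free, as it is when $K_X\cdot K_X\ge5$ [R]. Then $K_X^k$ satisfies $N_p$ for every even $k\ge p+5$.*
2. *If $K_X$ is base-point-free, then $K_X^k$ satisfies $N_p$ whenever $2k\ge p+7$.*

*Proof.* By Kawamata–Viehweg vanishing, $H^i(K_X^j)=0$ for $i>0$ and $j\ge2$. So the bicanonical bundle has regularity at most $3$, and the canonical bundle has regularity at most $4$. Apply Theorem 1. $\square$
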